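\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amssymb}
\allowdisplaybreaks

\let\eps\varepsilon
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Energy stability of threshold dynamics]{Energy stability of threshold
dynamics for networks with general surface tensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The thresholding scheme of Esedo\=glu and Otto for multiphase mean curvature
flow is known to dissipate its energy if the matrix of surface tensions is
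conditionally negative semidefinite. The question whether the triangle
inequality is already sufficient is answered in the negative. For the Gaussian
kernel, counterexamples exist exactly for five or more phases, and there is a
fixed polygonal network whose energy increases in the first step for all small
time step sizes. In two or more space dimensions, conditional negative
semidefiniteness is shown to be equivalent to stability for all nonnegative
kernels with nonnegative Fourier transform. Under the triangle inequality alone,
the energy of the Gaussian scheme never exceeds twice its initial value.
Explicit cycles of period two show that this factor is optimal.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{sec.intro}

Networks of interfaces moving by mean curvature, like the grain boundaries in an
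annealed metal, lose surface energy in the course of time. A discrete version of
this law is the natural notion of stability for a time discretization. It is
particularly valuable for three or more phases, since there is no comparison
principle and the topology of the network keeps changing.

Threshold dynamics was introduced by Merriman, Bence, and Osher \cite{MBO94}. It
alternates between a convolution and a pointwise thresholding step, and its
convergence for two phases was proved in \cite{BaGe95,Eva93}. Esedo\=glu and Otto
\cite{EsOt15} interpreted the algorithm variationally and extended it to
arbitrary surface tensions. They showed that the associated nonlocal energies
$\Gamma$-converge to the weighted area if the surface tensions satisfy the
triangle inequality. Their proof that the scheme dissipates these energies needs
more: the matrix of surface tensions has to be conditionally negative
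semidefinite. Conditions of this kind are also imposed in the convergence
theorems of \cite{LaLe22,LaOt16} and in the stability analysis of the two-kernel
scheme of \cite{SaEs19}. The remaining surface tensions were handled by changing
the algorithm. Slower variants which split each time step into several partial
updates are dissipative under weaker assumptions \cite{EsJa17,EsOt15}. To our
knowledge, it has remained open since \cite{EsOt15} whether the original scheme
dissipates its energy for all surface tensions satisfying the triangle inequality.
In this paper, we settle this question.

Let us fix the setting. We consider $N$ phases on the torus $\T^d=\R^d/\Z^d$. The
set $\cT_N$ of surface tensions consists of all symmetric matrices
$\sigma\in\R^{N\times N}$ such that
$$
  \sigma_{ii}=0,\quad \sigma_{ij}>0\ \mbox{ for }i\neq j,\quad
  \sigma_{ij}\le\sigma_{il}+\sigma_{lj}\ \mbox{ for all }i,j,l.
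$$
We call $\sigma$ {\em strict} if the last inequality is strict for distinct $i$,
$j$, $l$, and we write $\sigma(p,q)=p^\top\sigma q$. The matrix $\sigma$ is
conditionally negative semidefinite, or of {\em negative type}, if
$\sigma(v,v)\le 0$ whenever $\sum_i v_i=0$. A {\em partition} is a measurable map
$\chi:\T^d\to\{e_1,\ldots,e_N\}$ into the unit vectors of $\R^N$. It is a {\em step
partition} if it is constant on each box of a finite subdivision of $\T^d$.

A kernel $K\in L^1(\R^d)$ is called {\em admissible} if it is even, has unit mass,
and satisfies $K\ge 0$ and $\widehat K\ge 0$. The standard choice is the Gaussian
$G(x)=(4\pi)^{-d/2}e^{-|x|^2/4}$. Other kernels are used for anisotropic energies
or to prescribe mobilities \cite{ElEs18,SaEs19}. For a time step size $h>0$, we set
$K_h(x)=h^{-d/2}K(x/\sqrt h)$. Given $\chi^{k-1}$, the scheme of \cite{EsOt15}
computes
\begin{equation}\label{1.scheme}
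  \phi^k=\sigma(K_h*\chi^{k-1}),\qquad
  \chi^k(x)=e_i\quad\mbox{for some }i\mbox{ with }
  \phi_i^k(x)=\min_j\phi_j^k(x).
\end{equation}
We call $\phi^k$ the {\em field} and $\chi^k$ a {\em successor} of $\chi^{k-1}$.
The energy is
\begin{equation}\label{1.E}
  E_h[\chi]=B_h(\chi,\chi),\quad\mbox{where }
  B_h(p,q)=\frac{1}{\sqrt h}\int_{\T^d}\sigma(p,K_h*q)dx.
\end{equation}
The pair $(\sigma,K)$ is {\em unconditionally stable} if
$E_h[\chi']\le E_h[\chi]$ for all $h>0$, all partitions $\chi$, and all successors
$\chi'$ of $\chi$. We say that $\chi$ {\em raises the energy} if its successor
$\chi'$ is unique up to null sets and $E_h[\chi']>E_h[\chi]$. Thus, our
counterexamples do not depend on a rule for breaking ties.

The known stability result follows from the expansion
\begin{equation}\label{1.exp}
  E_h[\chi']-E_h[\chi]=2B_h(\chi,\chi'-\chi)+B_h(\chi'-\chi,\chi'-\chi).
\end{equation}
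The first term is nonpositive by \eqref{1.scheme}. The second one is nonpositive
by Parseval's identity if $\widehat K\ge 0$ and $\sigma$ is of negative type.
Hence, $(\sigma,K)$ is unconditionally stable for every $\sigma$ of negative type
and every admissible $K$ \cite{EsOt15}. For other $\sigma$, one may hope that the
first term compensates the second one.

Informally, our results are the following:
\begin{enumerate}[(i)]
\item The strict triangle inequality does not imply stability of the Gaussian
scheme. The smallest number of phases in a counterexample is five.
\item Negative type is exactly the condition which guarantees stability for all
admissible kernels.
\item The energy may increase for a polygonal initial datum that is independent of
the time step size.
\item The triangle inequality implies stability up to the factor two, and this
factor cannot be improved.
\end{enumerate}

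The {\em first main result} concerns the Gaussian kernel. We call $\sigma$ {\em
balanced} if $\sigma p$ is a multiple of $\one=(1,\ldots,1)^\top$ for some vector
$p$ with positive entries. This holds if all rows of $\sigma$ have the same sum,
for instance if the orientations of the grains form a finite group and
$\sigma_{ij}$ depends only on the misorientation.

\begin{theorem}[Gaussian kernel]\label{thm.gauss}
Let $d\ge 1$ and $K=G$.
\begin{enumerate}[\rm (a)]
\item If $N\le 4$, then $(\sigma,G)$ is unconditionally stable for all
$\sigma\in\cT_N$. If $N\ge 5$, there exist a strict $\sigma\in\cT_N$ and $h_0>0$
such that for every $0<h\le h_0$, some step partition raises the energy.
\item Let $\sigma\in\cT_N$ be balanced. Then $(\sigma,G)$ is unconditionally stable
if and only if $\sigma$ is of negative type. If it is not, then for every $h>0$,
some step partition raises the energy.
\end{enumerate}
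\end{theorem}

The case $N\le 4$ is known and is included for comparison. It holds since every
metric on at most four points is a nonnegative combination of cut semimetrics and
hence of negative type \cite{DeLa97}.

The {\em second main result} is the converse of the stability theorem of
\cite{EsOt15}. It requires neither balance nor strictness.

\begin{theorem}[Characterization of stability]\label{thm.char}
Let $d\ge 2$ and $\sigma\in\cT_N$. Then $(\sigma,K)$ is unconditionally stable for
all admissible kernels $K$ if and only if $\sigma$ is of negative type. More
precisely, if $\sigma$ is not of negative type, there exist a convex combination
$K$ of two centered Gaussian densities and $h_0>0$ such that for every
$0<h\le h_0$, some step partition raises the energy.
\end{theorem}

The idea behind both theorems is to remove the first term in \eqref{1.exp} by
means of fine mixtures of phases. If the local composition of a mixture is such
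that several components of the field coincide, then these phases can be exchanged
at no cost to first order. An arbitrarily small perturbation of the mixture decides
which of them is selected at a given point. We design this perturbation in such a
way that $\chi'-\chi$ points, on average, in a direction in which $\sigma$ is
positive. Note that all our kernels have a positive Fourier transform, so the
mechanism is different from the instabilities caused by the kernel which motivate
the algorithms of \cite{EsJa17}.

The partitions obtained in this way depend on $h$. Our {\em third main result}
shows that this is not essential, since a junction of many sectors contains the
required mixture for all small $h$.

\begin{theorem}[Fixed initial network]\label{thm.poly}
Let $d=2$ and $K=G$. There exist a strict $\sigma\in\cT_6$, a partition $\chi^0$
whose interfaces are finitely many line segments, and $c$, $h_0>0$ such that every
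successor $\chi^1$ of $\chi^0$ satisfies
$$
  E_h[\chi^1]\ge E_h[\chi^0]+c\sqrt h\quad\mbox{for all }0<h\le h_0.
$$
\end{theorem}

The {\em fourth main result} determines how much the energy can grow.

\begin{theorem}[Stability up to the factor two]\label{thm.two}
Let $d\ge 1$ and $K=G$. For all $\sigma\in\cT_N$ and $h>0$, every solution
$(\chi^k)$ to \eqref{1.scheme} satisfies
\begin{equation}\label{1.two}
  E_h[\chi^k]\le 2E_h[\chi^0],\quad k\in\N.
\end{equation}
Conversely, for every $\lambda<2$, there exist $N$ and a strict $\sigma\in\cT_N$
such that for every $h>0$, the scheme has a solution of period two, with unique
successors, satisfying $E_h[\chi^1]>\lambda E_h[\chi^0]>0$.
\end{theorem}

The proof of \eqref{1.two} uses the monotonicity of $B_h(\chi^{k-1},\chi^k)$, which
is a classical tool for symmetric threshold networks with parallel updates
\cite{GFP85}. The optimality statement shows in addition that the iterates need
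not approach a fixed point.

\begin{remark}[Scope of the results]\label{rem.scope}\rm
For the single kernel $G$ and unbalanced $\sigma$, we do not decide whether
negative type is necessary for stability. Furthermore, the increase in Theorem
\ref{thm.poly} vanishes as $h\to 0$, so it does not contradict the convergence of
the scheme. It shows that the discrete energy inequality, on which the proofs in
\cite{LaLe22,LaOt16} are built, is not available in the full class $\cT_N$.
\qed
\end{remark}

The sections are arranged as follows. In section \ref{sec.meth}, we reduce the
construction of counterexamples to a problem for mixtures. Theorem
\ref{thm.gauss} is proved in sections \ref{sec.bal} and \ref{sec.five}, and
Theorem \ref{thm.char} in section \ref{sec.char}. Section \ref{sec.two} contains
the proof of Theorem \ref{thm.two} and an explicit cycle. The polygonal network is
constructed in section \ref{sec.poly}.

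%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Reduction to mixtures}\label{sec.meth}

As in \cite{EsOt15}, we extend the energy to maps with values in the simplex
$\Sigma=\{c\in[0,1]^N:\sum_i c_i=1\}$. Let $\cP$ be the set of all measurable
$p:\T^d\to\Sigma$, called {\em mixtures}, with the weak* topology of $L^\infty$. This
space is compact and metrizable, and the step partitions are dense in it. We use
the $\ell^1$ norm on $\R^N$ and set $\sigma_{\max}=\max_{i,j}\sigma_{ij}$. Then
\begin{equation}\label{2.lip}
  \sqrt h\,\big|E_h[p]-E_h[q]\big|\le 2\sigma_{\max}\|p-q\|_{L^1}
  \quad\mbox{for }p,q\in\cP.
\end{equation}
For a bounded measurable function $\psi:\T^d\to\R^N$, we define
$$
  R(\psi)=\big\{q\in\cP:\ q\cdot\psi=\min\nolimits_i\psi_i\mbox{ a.e.}\big\}.
$$
We say that $\psi$ {\em selects} the partition $q$ if for a.e.\ $x$, the vector
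$\psi(x)$ has exactly one smallest component $\psi_i(x)$, and $q(x)=e_i$. A mixture
$p$ is called {\em ascending} if
$$
  E_h[q]>E_h[p]\quad\mbox{for all }q\in R\big(\sigma(K_h*p)\big).
$$

\begin{lemma}[Openness]\label{lem.open}
Let $K$ be admissible. Then $E_h[p]$ is continuous in $(\sigma,h,p)$, and the set
of all $(\sigma,h,p)\in\cT_N\times(0,\infty)\times\cP$ for which $p$ is ascending
is relatively open.
\end{lemma}

\begin{proof}
Let $(\sigma^n,h_n,p^n)\to(\sigma,h,p)$. Since $K_{h_n}\to K_h$ in $L^1(\R^d)$ and
$K_h*p^n\to K_h*p$ pointwise, the fields $\phi^n=\sigma^n(K_{h_n}*p^n)$ converge
pointwise and boundedly, and hence in $L^1$, to $\phi=\sigma(K_h*p)$. Consequently,
$\int p^n\cdot\phi^n dx\to\int p\cdot\phi\,dx$, which is the continuity of the energy.

Suppose that no $p^n$ is ascending. Then there are $q^n\in R(\phi^n)$ whose energy
is at most that of $p^n$. Up to a subsequence, $q^n\to q$ in $\cP$. We infer that
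$$
  \int_{\T^d}q\cdot\phi\,dx=\lim_{n\to\infty}\int_{\T^d}q^n\cdot\phi^n dx
  =\lim_{n\to\infty}\int_{\T^d}\min_i\phi_i^n dx=\int_{\T^d}\min_i\phi_i\,dx.
$$
Since $q\cdot\phi\ge\min_i\phi_i$, this means that $q\in R(\phi)$. By continuity,
$E_h[q]\le E_h[p]$, so $p$ is not ascending.
\end{proof}

\begin{lemma}[Selection]\label{lem.sel}
Let $\psi^n\to\psi$ a.e., and let $\psi$ select the partition $q$.
\begin{enumerate}[\rm (a)]
\item It holds that $\sup\{\|q'-q\|_{L^1}:q'\in R(\psi^n)\}\to 0$.
\item Let $p^n\in\cP$ converge uniformly to $p$ and satisfy
$\sigma(K_h*p^n)=\gamma\one+\eta_n\psi^n$ for some numbers $\gamma\in\R$ and
$\eta_n>0$. If $E_h[q]>E_h[p]$, then $p^n$ is ascending for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a.e.\ $x$ and all sufficiently large $n$, depending on $x$, the vector
$\psi^n(x)$ has a unique smallest component, with the same index as that of
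$\psi(x)$. So all $q'\in R(\psi^n)$ agree with $q$ outside a set whose measure tends
to zero. This gives (a). Statement (b) follows from (a), \eqref{2.lip}, and
$R(\gamma\one+\eta_n\psi^n)=R(\psi^n)$.
\end{proof}

A single ascending mixture yields counterexamples for all small time steps.

\begin{proposition}[From mixtures to partitions]\label{prop.red}
Let $K$ be a finite convex combination of centered nondegenerate Gaussian
densities. Let $\sigma\in\cT_N$ and suppose that $p\in\cP$ is ascending for the
time step $\tau$. Then there exist a neighborhood $\mathcal U\subset\cT_N$ of
$\sigma$ and $h_0>0$ such that for all surface tensions in $\mathcal U$ and all
$h\in(0,h_0]\cup\{\tau\}$, some step partition raises the energy.
\end{proposition}

\begin{proof}
For $i\neq j$, the affine function $c\mapsto\sigma(e_i-e_j,c)$ does not vanish
identically on $\Sigma$, since its value at $e_i$ is $-\sigma_{ij}$. By Lemma
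\ref{lem.open}, we can choose an ascending step partition $\chi$. After changing
it on finitely many small boxes, we may assume that its mean $\bar\chi$ satisfies
$\sigma(e_i-e_j,\bar\chi)\neq 0$ for all $i\neq j$. Again by Lemma \ref{lem.open},
both properties persist for all surface tensions in a neighborhood $\mathcal U$ of
$\sigma$ and all time steps $\tau'$ in an open interval $J\ni\tau$.

The differences $\phi_i-\phi_j$ of the components of the field of $\chi$ are
real-analytic and have nonzero mean. So they vanish only on null sets, and the
successor $\chi'$ of $\chi$ is unique. Thus, $\chi$ raises the energy.

For $M\in\N$ and $h=\tau'/M^2$, the field of $\chi(M\,\cdot)$ is $\phi(M\,\cdot)$.
Hence, its unique successor is $\chi'(M\,\cdot)$, and both energies are multiplied
by $M$. It remains to observe that the intervals $M^{-2}J$ overlap for large $M$ and
therefore cover some interval $(0,h_0]$.
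\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Balanced surface tensions}\label{sec.bal}

In this and the next section, $K=G$ and all functions that we construct depend
on $x_1$ only. Since $\widehat G$ has no zeros, every trigonometric polynomial is
of the form $G_h*g$ for a unique trigonometric polynomial $g$.

\begin{proof}[Proof of Theorem \ref{thm.gauss}\,(b)]
In view of \eqref{1.exp}, we only have to consider the case that $\sigma$ is not of
negative type. Fix $h>0$. Let $p\in\Sigma$ have positive entries and satisfy
$\sigma p=\gamma\one$. Let $v$ be such that $\sum_i v_i=0$ and $\sigma(v,v)>0$. After
multiplying $v$ by a small number, we have $p+v\in\Sigma$. Since $\sigma(p,v)=0$,
$$
  \sigma(p+v,p+v)=\sigma(p,p)+\sigma(v,v)>\sigma(p,p).
$$
We approximate the constant mixture $p+v$ by step partitions. By the continuity of
the energy, there is a step partition $q=q(x_1)$ with $E_h[q]>E_h[p]$.

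Let $f^n$ be the Fej\'er means of $q-p$, so that $f^n\to q-p$ a.e., and let $g^n$ be
the trigonometric polynomials with $G_h*g^n=f^n$. The components of $f^n$, and
hence those of $g^n$, sum to zero. Choose $\eta_n>0$ such that
$\eta_n\|g^n\|_{L^\infty}\to 0$. Then $p^n=p+\eta_n g^n$ is a mixture for large $n$,
and
$$
  \sigma(G_h*p^n)=\gamma\one+\eta_n\sigma f^n,\qquad
  \sigma f^n\to\sigma q-\gamma\one\quad\mbox{a.e.}
$$
The only smallest component of $\sigma e_i$ is the $i$th one. Therefore,
$\sigma q-\gamma\one$ selects $q$. Lemma \ref{lem.sel}(b) shows that $p^n$ is
ascending for large $n$, and Proposition \ref{prop.red} with $\tau=h$ gives the claim.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Five phases}\label{sec.five}

We denote the phases by $a_1,a_2,b_1,b_2,b_3$ and start from the path metric of the
complete bipartite graph $K_{2,3}$,
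\begin{equation}\label{4.sigma}
  \sigma_{a_ib_j}=1\ \mbox{ for all }i,j,\qquad
  \sigma_{a_1a_2}=\sigma_{b_ib_j}=2\ \mbox{ for }i\neq j.
\end{equation}
The mixture $\alpha=(\frac12,\frac12,0,0,0)^\top$ satisfies $\sigma\alpha=\one$.
However, it lies on the boundary of $\Sigma$, so the previous proof does not apply.
We may only {\em add} the phases $b_j$, and $b_j$ can be selected only where it
outweighs the other two. We produce a rapid change of the dominant phase by means
of the Gaussian tails of distant sources.

\begin{proof}[Proof of Theorem \ref{thm.gauss}\,(a)]
By scaling, we may set $h=1$ and work with $L$-periodic functions, which
corresponds to the time step $L^{-2}$ on the unit torus. We write $E$ for the energy
of one period and $\langle f,g\rangle=\int_0^L f(G*g)dx$. Then $E[\alpha]=L$.

{\em Step 1: sources.} The functions
$$
  \tfrac13 e^{-x^2/4-2x},\qquad e^{-x^2/4},\qquad \tfrac13 e^{-x^2/4+2x}
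$$
are positive multiples of $G(x+4)$, $G(x)$, and $G(x-4)$, respectively. At the point
$z_j=j-2$, $j=1,2,3$, the $j$th of them exceeds the sum of the other two, because
$1>\frac23$ and $e^2>3+e^{-2}$. These strict inequalities persist if we replace the
three point masses by narrow bounded densities and repeat them with a large
period $L$. Hence, there are bounded $L$-periodic functions $f_j\ge 0$ such that
\begin{equation}\label{4.dom}
  2F_j(z_j)>F(z_j),\quad\mbox{where }F_j=G*f_j,\quad F=F_1+F_2+F_3.
\end{equation}
We take $L$ so large that also the $L$-periodization $G^L$ of $G$ satisfies
\begin{equation}\label{4.G}
  4G^L(1)+2G^L(2)>3G^L(0).
\end{equation}
This is possible since $4e^{-1/4}>3$.

{\em Step 2: the successor.} Let $w_j$ be the $L$-periodic indicator function of
$W_j=(z_j-r,z_j+r)$ and $w=w_1+w_2+w_3$. As $r\to 0$,
$$
  \langle w,w\rangle-2\sum_{j=1}^3\langle w_j,w_j\rangle
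  =(2r)^2\big(4G^L(1)+2G^L(2)-3G^L(0)+o(1)\big).
$$
By \eqref{4.dom} and \eqref{4.G}, we can fix $0<r<\frac12$ such that this
expression is positive and $2F_j>F$ on $W_j$. The functions
$s=(1-w)\operatorname{sign}\sin(2\pi\nu x/L)$ converge weakly to zero as
$\nu\to\infty$, so $\langle s,s\rangle\to 0$. We fix $\nu\in\N$ such that
$$
  \Theta:=\langle w,w\rangle-2\sum_{j=1}^3\langle w_j,w_j\rangle
  -\langle s,s\rangle>0.
$$
Let $q$ be the partition with phase $b_j$ on $W_j$, phase $a_1$ on $\{s=1\}$, and
phase $a_2$ on $\{s=-1\}$. Comparing with \eqref{4.sigma}, we see that
$$
  \sigma(q(x),q(y))=1+w(x)w(y)-2\sum_{j=1}^3w_j(x)w_j(y)-s(x)s(y).
$$
Thus, $E[q]=L+\Theta>E[\alpha]$.

{\em Step 3: the perturbation.} Set $m=Cs$ for some $C>\max F$ and
$$
  \psi=(-m,\ m,\ F-2F_1,\ F-2F_2,\ F-2F_3)^\top.
$$
On $W_j$, we have $m=0$ and $F-2F_j<0<F-2F_i$ for $i\neq j$. Outside the sets $W_j$,
we have $-|m|=-C<F-2F_i$ for all $i$. This shows that $\psi$ selects $q$.

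Let $m^n$ be the Fej\'er means of $m$, let $G*g^n=m^n$, and put $f=f_1+f_2+f_3$.
Choose $\eta_n>0$ with $\eta_n(\|f\|_{L^\infty}+\|g^n\|_{L^\infty})\to 0$. Then
$$
  p^n=\Big(\frac{1-\eta_nf+\eta_ng^n}{2},\ \frac{1-\eta_nf-\eta_ng^n}{2},\
  \eta_nf_1,\ \eta_nf_2,\ \eta_nf_3\Big)^\top
$$
is a mixture for large $n$, and $p^n\to\alpha$ uniformly. Its field has the
components
\begin{align*}
  \phi_{a_1}&=(1-\eta_nF-\eta_nm^n)+\eta_nF=1-\eta_nm^n,\qquad
  \phi_{a_2}=1+\eta_nm^n,\\
  \phi_{b_j}&=(1-\eta_nF)+2\eta_n(F-F_j)=1+\eta_n(F-2F_j).
\end{align*}
Hence, $\phi=\one+\eta_n\psi^n$ with $\psi^n\to\psi$ a.e. By Lemma
\ref{lem.sel}(b), $p^n$ is ascending for large $n$.

{\em Step 4: strict surface tensions.} If $N>5$, we give each additional phase the
surface tension $\frac32$ with all other phases, and we extend $p^n$ by zero. The
new components of the field equal $\frac32$, while
$\min\{\phi_{a_1},\phi_{a_2}\}\le 1$. So $p^n$ is still ascending. Now replace all
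entries $2$ of $\sigma$ by $2-\eps$. The off-diagonal entries then lie in $[1,2)$, so
the new matrix is strict. For small $\eps>0$, it belongs to the neighborhood
$\mathcal U$ of Proposition \ref{prop.red}, which proves the assertion for $N\ge 5$.
The case $N\le 4$ was explained in the introduction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Anisotropic kernels}\label{sec.char}

For general $\sigma$, there need not be a composition at which many components of
the field coincide. We use ties between only two phases instead, with different
pairs in different horizontal strips. A kernel which averages horizontally maintains
these ties, and a weak kernel which averages vertically couples the strips.

An ordered pair $a=(i,j)$, $i\neq j$, is called an {\em edge} if
$\sigma_{il}+\sigma_{lj}>\sigma_{ij}$ for all $l\neq i,j$. We set
$$
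  d_a=e_j-e_i,\qquad c_a=\tfrac12(e_i+e_j),\qquad\sigma_a=\sigma_{ij},
$$
and note that $\sigma(d_a,c_a)=0$ and $\sigma(d_a,d_a)=-2\sigma_a$.

\begin{lemma}\label{lem.edge}
Let $\sigma\in\cT_N$ be not of negative type. Then there exist a set $\cA$ of edges
and numbers $m_a>0$, $\xi_a\in\R$ with $\sum_{a\in\cA}m_a=1$ such that
$v=\sum_{a\in\cA}m_ad_a$ and $y=\sum_{a\in\cA}m_a\xi_ad_a$ satisfy
$$
  \sigma(v,v)>0,\qquad\sigma(d_a,y)<0\quad\mbox{for all }a\in\cA.
$$
\end{lemma}

\begin{proof}
If $(i,j)$ is not an edge, then $e_j-e_i=(e_j-e_l)+(e_l-e_i)$ for some $l\neq i,j$
with $\sigma_{il},\sigma_{lj}<\sigma_{ij}$. By induction over the finitely many
values of $\sigma_{ij}$, every $e_j-e_i$ is a sum of vectors $d_a$. So every vector
with zero sum is a nonnegative combination of them. Among all
$v=\sum_{a\in\cA}m_ad_a$ with $m_a>0$ and $\sigma(v,v)>0$, we choose one for which
$\cA$ has the least number of elements, and we normalize it by $\sum_a m_a=1$.

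Let $V$ be the span of $\{d_a:a\in\cA\}$. Suppose that $z=\sum_{a\in\cA}n_ad_a$, with
$n_a\ge 0$ not all zero, satisfies $\sigma(z,\cdot)=0$ on $V$. Then
$\sigma(v-tz,v-tz)=\sigma(v,v)$ for all $t$, and the choice
$t=\min\{m_a/n_a:n_a>0\}$ contradicts the minimality of $\cA$. Thus, the convex hull
of the linear functionals $\sigma(d_a,\cdot)$ on $V$ does not contain zero. By the
separation theorem, there exists $y\in V$ at which all of them are negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.char}]
Negative type is sufficient by \eqref{1.exp}. So let $\sigma$ be not of negative
type. We describe the construction for $d=2$. If $d>2$, we multiply the kernel by a
Gaussian in the remaining variables, on which no other function depends.

{\em Step 1: a limit problem.} For a function $f$ on $\T^2$, we introduce the row
and column averages and their combination,
$$
  f^r(x_2)=\int_0^1f\,dx_1,\qquad f^c(x_1)=\int_0^1f\,dx_2,\qquad
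  Af=f^r+\eps f^c,
$$
where $\eps>0$ is small. The corresponding energy is
$$
  \mathcal E[f]=\int_{\T^2}\sigma(f,Af)dx
  =\int_0^1\sigma(f^r,f^r)dx_2+\eps\int_0^1\sigma(f^c,f^c)dx_1.
$$
With the notation of Lemma \ref{lem.edge}, we divide $[0,1)$ into intervals $I_a$ of
length $m_a$. Let $\theta(x_1)=1$ on $[0,\frac12)$ and $\theta(x_1)=-1$ on
$[\frac12,1)$, and put $\bar c=\sum_a m_ac_a$. We fix $\eta>0$ such that
$\eta|\xi_a|\le\frac14$ for all $a$ and $\eta^2\sigma(y,y)\le\frac18\sigma(v,v)$.
Consider the linear system
\begin{equation}\label{5.beta}
  -2\sigma_a\beta_a+\eps\sigma(d_a,b)=-\sigma(d_a,\bar c),\quad a\in\cA,\qquad
  \mbox{where }b=\sum_{a\in\cA}m_a\beta_ad_a.
\end{equation}
It is diagonal and invertible for $\eps=0$, so it has a solution $(\beta_a)$ which
remains bounded as $\eps\to 0$. For $x_2\in I_a$, we define
$$
  p(x)=c_a+\big(\eps\beta_a+\eta\xi_a\theta(x_1)\big)d_a,\qquad
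  q(x)=c_a+\tfrac12\theta(x_1)d_a.
$$
Then $q$ is a partition, and $p$ is a mixture if $\eps|\beta_a|\le\frac14$. The
averages are
$$
  p^r=c_a+\eps\beta_ad_a,\quad p^c=\bar c+\eps b+\eta\theta y,\qquad
  q^r=c_a,\quad q^c=\bar c+\tfrac12\theta v.
$$

We claim that $\psi=\sigma Ap$ selects $q$. Let $x_2\in I_a$ and $a=(i,j)$. For
$l\neq i,j$ and small $\eps$,
$$
  \psi_l-\tfrac12(\psi_i+\psi_j)
  =\tfrac12(\sigma_{il}+\sigma_{lj}-\sigma_{ij})+O(\eps)>0,
$$
since $a$ is an edge. Furthermore, by \eqref{5.beta},
$$
  \psi_j-\psi_i=\sigma(d_a,Ap)
  =-2\eps\sigma_a\beta_a+\eps\sigma(d_a,\bar c+\eps b+\eta\theta y)
  =\eps\eta\theta\,\sigma(d_a,y).
$$
So the smallest component is $\psi_j$ if $\theta=1$ and $\psi_i$ if $\theta=-1$,
which proves the claim. Since $\sigma(d_a,c_a)=0$ and $\theta$ has mean zero,
\begin{align*}
  \mathcal E[q]&=\sum_am_a\sigma(c_a,c_a)+\eps\sigma(\bar c,\bar c)
  +\frac{\eps}{4}\sigma(v,v),\\
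  \mathcal E[p]&=\sum_am_a\sigma(c_a,c_a)+\eps\sigma(\bar c,\bar c)
  +\eps\eta^2\sigma(y,y)+O(\eps^2).
\end{align*}
Therefore, $\mathcal E[q]-\mathcal E[p]\ge\frac{\eps}{8}\sigma(v,v)+O(\eps^2)$. We fix
$\eps>0$ so small that $\mathcal E[q]>\mathcal E[p]$ and the previous requirements
hold.

{\em Step 2: approximation by Gaussians.} Let $g_t(z)=(4\pi t)^{-1/2}e^{-z^2/(4t)}$
and
$$
  K^\delta(x)=\frac{1}{1+\eps}\big(g_{1/\delta}(x_1)g_\delta(x_2)
  +\eps g_\delta(x_1)g_{1/\delta}(x_2)\big).
$$
This kernel is admissible, and we use it with $h=1$. The functions $f=p$ and $f=q$
are finite sums of products of periodic step functions of one variable. Hence,
$K^\delta*f\to Af/(1+\eps)$ boundedly and a.e.\ as $\delta\to 0$. In particular, the
energy of $f$ converges to $\mathcal E[f]/(1+\eps)$, and the field of $p$ converges
a.e.\ to $\psi/(1+\eps)$. Lemma \ref{lem.sel}(a) and the estimate \eqref{2.lip}, which
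is uniform in $\delta$, show that $p$ is ascending for $K^\delta$ if $\delta$ is small.
An application of Proposition \ref{prop.red} ends the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Energy bound and cycles}\label{sec.two}

From now on, $K=G$. The examples in this and the next section have $2n$ phases
$a_1,\ldots,a_n$, $b_1,\ldots,b_n$ and the surface tensions
\begin{equation}\label{6.sigma}
  \sigma_{a_ia_j}=s,\quad\sigma_{b_ib_j}=t,\quad\sigma_{a_ib_j}=1
  \ \mbox{ for }i\neq j,\qquad\sigma_{a_jb_j}=1-\eps.
\end{equation}
If $\eps>0$ and $1<s,t<2-2\eps$, all off-diagonal entries lie in
$[1-\eps,2-2\eps)$, so $\sigma\in\cT_{2n}$ is strict. Suppose that a partition uses
only the phases $a_j$, and let $u_j$ be the convolution of $G_h$ with the indicator
function of the phase $a_j$. Then the field is
\begin{equation}\label{6.field}
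  \phi_{a_j}=s(1-u_j),\qquad\phi_{b_j}=1-\eps u_j.
\end{equation}

We divide the circle $\R/2\pi\Z$ into the arcs $J_j=(2\pi(j-1)/n,2\pi j/n)$,
$j=1,\ldots,n$. Let $U_j(\tau,\vartheta)$ be the solution to
$\partial_\tau U=\partial_\vartheta^2U$ whose initial datum is the indicator function
of $J_j$.

\begin{lemma}\label{lem.circle}
It holds that $U_j(\tau,\vartheta)>U_i(\tau,\vartheta)$ for all $\tau>0$,
$\vartheta\in J_j$, and $i\neq j$. If $n=3$, there exist constants $0<c_0<C_0$ such
that
\begin{equation}\label{6.U}
  c_0e^{-\tau}\le U_j(\tau,\vartheta)-\tfrac13\le C_0e^{-\tau}
  \quad\mbox{for all }\tau>0,\ \vartheta\in J_j.
\end{equation}
\end{lemma}

\begin{proof}
The function $U_j-U_i$ is odd under the reflection of the circle which exchanges
$J_i$ and $J_j$. So it vanishes at the two fixed points of this reflection. They bound
an open half circle containing $J_j$, on which the initial datum is nonnegative and
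nontrivial. By the strong maximum principle, $U_j>U_i$ on this half circle.

Let $n=3$. Measuring $\vartheta$ from the center of $J_j$, we have
\begin{equation}\label{6.four}
  U_j(\tau,\vartheta)=\frac13+\sum_{k=1}^\infty\frac{2\sin(k\pi/3)}{\pi k}
  e^{-k^2\tau}\cos(k\vartheta).
\end{equation}
Since $\cos\vartheta\ge\frac12$ on $J_j$, this gives \eqref{6.U} for $\tau\ge\tau_0$
and some $\tau_0>0$. For $\tau\le\tau_0$, only the lower bound needs a proof. Every
point of $\overline{J_j}$ lies in at least one of the two open half circles
considered above. As $U_1+U_2+U_3=1$, it follows that $U_j>\frac13$ on
$\overline{J_j}$ for all $\tau>0$. Moreover, $\min_{\overline{J_j}}U_j\to\frac12$ as
$\tau\to 0$. Thus, $U_j-\frac13$ has a positive lower bound on
$(0,\tau_0]\times\overline{J_j}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.two}]
The form $B_h$ is symmetric, and $\chi^k$ minimizes $B_h(\chi^{k-1},\cdot)$ over all
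partitions. Therefore,
\begin{equation}\label{6.mono}
  B_h(\chi^{k-1},\chi^k)\le B_h(\chi^{k-2},\chi^{k-1})\le\cdots
  \le B_h(\chi^0,\chi^1)\le E_h[\chi^0].
\end{equation}
For $u$, $u'\in\Sigma$, the triangle inequality yields
$$
  \sigma(u,u)=\sum_{i,j,l}u_iu_ju'_l\sigma_{ij}
  \le\sum_{i,j,l}u_iu_ju_l'(\sigma_{il}+\sigma_{lj})=2\sigma(u,u').
$$
We apply this to $u=G_{h/2}*\chi^k$ and $u'=G_{h/2}*\chi^{k-1}$. Because of
$G_h=G_{h/2}*G_{h/2}$,
$$
  E_h[\chi^k]=\frac{1}{\sqrt h}\int_{\T^d}\sigma(u,u)dx
  \le\frac{2}{\sqrt h}\int_{\T^d}\sigma(u,u')dx=2B_h(\chi^{k-1},\chi^k).
$$
Together with \eqref{6.mono}, this proves \eqref{1.two}.

Next, let $\lambda<2$. We choose $n$ large, $\eps$ small, and
$$
  \frac{n}{n-1}<s<t<2-2\eps\quad\mbox{with}\quad\frac ts>\lambda,
$$
and we define $\sigma$ by \eqref{6.sigma}. For $M\in\N$, let
$S_j=\{x:2\pi Mx_1\in J_j\bmod 2\pi\}$. Let $\chi_A$ and $\chi_B$ be the partitions
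which have on $S_j$ the phase $a_j$ and $b_j$, respectively. The convolution of $G_h$
with the indicator function of $S_j$ is $u_j=U_j(4\pi^2M^2h,2\pi Mx_1)$, and it
converges uniformly to $1/n$ as $M\to\infty$. Given $h>0$, we fix $M$ such that
\begin{equation}\label{6.cond}
  s(1-\max u_j)>1.
\end{equation}
By \eqref{6.field}, the field of $\chi_A$ satisfies $\phi_{a_i}>1>\phi_{b_l}$ for all
$i$ and $l$. By Lemma \ref{lem.circle}, its only smallest component on $S_j$ is
$\phi_{b_j}$. So $\chi_B$ is the unique successor of $\chi_A$. Since \eqref{6.cond} also
holds with $t$ instead of $s$, the same argument shows that $\chi_A$ is the unique
successor of $\chi_B$. Finally,
$$
  \frac{E_h[\chi_A]}{s}=\frac{E_h[\chi_B]}{t}
  =\frac{1}{\sqrt h}\sum_{j=1}^n\int_{S_j}(1-u_j)dx>0,
$$
and hence $E_h[\chi_B]>\lambda E_h[\chi_A]$.
\end{proof}

\begin{remark}[An explicit cycle]\label{rem.ex}\rm
Let $n=3$, $s=1.6$, $t=1.9$, and $\eps=0.01$. Then \eqref{6.cond} reads as
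$\max u_j<\frac38$. By \eqref{6.four},
$$
  u_j-\frac13\le\frac{\sqrt3}{\pi}\frac{z}{1-z},\quad\mbox{where }z=e^{-4\pi^2M^2h}.
$$
If $M^2h\ge\frac1{14}$, then $z<0.06$, and the right-hand side is smaller than
$\frac1{24}$. Thus, stripes of width $1/(3M)\le 1.2\sqrt h$ alternate forever between
the two families of phases, and the energy grows by the factor $19/16$ in every
second step.
\qed
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A polygonal network}\label{sec.poly}

Let $d=2$. We use the surface tensions \eqref{6.sigma} with
\begin{equation}\label{7.par}
  n=3,\quad\eps=0.01,\quad t=1.9,\quad s=\frac{1-\eps u_*}{1-u_*},\quad
  \mbox{where }u_*=\frac13+\delta.
\end{equation}
Since $s\to 1.495$ as $\delta\to 0$, the matrix $\sigma$ is strict and $t-s\ge\frac13$
for small $\delta>0$. By the choice of $s$, the components \eqref{6.field} satisfy
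\begin{equation}\label{7.switch}
  \phi_{b_j}<\phi_{a_j}\quad\mbox{if and only if}\quad u_j<u_*.
\end{equation}

We study first a single junction in the plane, with $h=1$. For $M\ge 2$, let $\zeta$
be the partition of $\R^2$ which has the phase $a_j$ at all points whose polar angle
$\theta$ satisfies $M\theta\in J_j\bmod 2\pi$. It consists of $3M$ congruent sectors.
We write $D_R$ for the disk of radius $R$ around the origin.

\begin{lemma}[Gain at a junction]\label{lem.cone}
There exist $\delta>0$ and $c_1>0$ such that for all large $M$, the field of $\zeta$
selects a partition $\zeta'$ which differs from $\zeta$ only in a bounded set, and
$$
  \mathcal D:=\int_{\R^2}\int_{\R^2}G(x-y)\big(\sigma(\zeta'(x),\zeta'(y))
  -\sigma(\zeta(x),\zeta(y))\big)dxdy\ge c_1M^2.
$$
\end{lemma}

\begin{proof}
Let $X$ be the planar Brownian motion with generator $\Delta$, starting at a point
$x\neq 0$ with polar coordinates $(r,\theta)$. We use its skew-product representation
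\cite[Chap.~V]{ReYo99}: the polar angle of $X_1$ equals $\theta+\beta(T)$, where
$T=\int_0^1|X_\tau|^{-2}d\tau$ and $\beta$ is a Brownian motion with generator
$\partial_\theta^2$, starting at zero and independent of the process $|X|$. Hence,
$$
  u_j(x)={\mathbb E}\,U_j(M^2T,M\theta).
$$
Let $\zeta$ have the phase $a_j$ at $x$. By Lemma \ref{lem.circle}, $u_j(x)>u_i(x)$ for
$i\neq j$. We infer from \eqref{6.field} and \eqref{7.switch} that the successor has
the phase $b_j$ at $x$ if $u_j(x)<u_*$ and the phase $a_j$ if $u_j(x)>u_*$. The set
$\{u_j=u_*\}$ is a null set, since $u_j$ is real-analytic and not constant. This
defines $\zeta'$.

For small $\delta$, we define $0<\rho_1<\rho_2$ by
$$
  C_0e^{-1/\rho_1^2}=\frac{\delta}{2},\qquad c_0e^{-1/\rho_2^2}=2\delta.
$$
Then $\rho_2/\rho_1\to 1$ as $\delta\to 0$. We fix $\delta>0$ so small that
$\rho_2^2-\rho_1^2\le\rho_1^2/48$ and $u_*\le\frac12$, and we set $R_i=\rho_iM$. The law
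of $Y=\max_{0\le\tau\le 1}|X_\tau-x|$ does not depend on $x$, and
$r-Y\le|X_\tau|\le r+Y$. Therefore, \eqref{6.U} gives
\begin{align*}
  u_j(x)-\frac13&\le C_0\,{\mathbb E}\exp\Big(-\frac{M^2}{(R_1+Y)^2}\Big)
  &&\mbox{if }r\le R_1,\\
  u_j(x)-\frac13&\ge c_0\,{\mathbb E}\Big[\exp\Big(-\frac{M^2}{(R_2-Y)^2}\Big);\
  Y<R_2\Big]&&\mbox{if }r\ge R_2.
\end{align*}
The right-hand sides converge to $\delta/2$ and $2\delta$, respectively, as
$M\to\infty$. So for large $M$, every phase $a_j$ is replaced by $b_j$ in $D_{R_1}$, and
$\zeta'=\zeta$ outside $D_{R_2}$.

We split the integral $\mathcal D$. For $x,y\in D_{R_1}$, the difference in the
integrand equals $t-s$ if $\zeta(x)\neq\zeta(y)$ and zero otherwise. With a constant
$C$ independent of $M$,
$$
  \int_{D_{R_1}}\int_{\R^2\setminus D_{R_1}}G(x-y)dydx\le CR_1.
$$
Moreover, $\int_{\{\zeta(y)\neq\zeta(x)\}}G(x-y)dy=1-u_j(x)\ge\frac12$ for
$x\in D_{R_1}$. Thus, the set $D_{R_1}\times D_{R_1}$ contributes at least
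$\frac13(\frac{\pi}{2}R_1^2-CR_1)$. On its complement, the difference is bounded by
two, and it vanishes unless one of the points lies in $D_{R_2}$. The integral of
$G(x-y)$ over these pairs is at most $2\pi(R_2^2-R_1^2)+2CR_1$. We conclude that
$$
  \mathcal D\ge\frac{\pi}{6}R_1^2-4\pi(R_2^2-R_1^2)-5CR_1
  \ge\frac{\pi}{12}\rho_1^2M^2-5C\rho_1M,
$$
and the lemma follows.
\end{proof}

The next lemma states that straight interfaces hardly move.

\begin{lemma}[Straight interfaces]\label{lem.flat}
Let $\chi$ be a partition which, in the disk of radius $\varrho$ around $x$, is
constant on either side of a line $\ell$. If $x\notin\ell$ and $\chi'(x)\neq\chi(x)$ for
a successor $\chi'$, then
$$
  \min\big\{1,\dist(x,\ell)/\sqrt h\big\}\le C_1e^{-\varrho^2/(4h)},
$$
where $C_1$ depends only on $\sigma$. If $\chi$ is constant in the disk, the left-hand
side can be replaced by one.
\end{lemma}

\begin{proof}
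Consider first the partition of the whole plane into the two half planes, with
phase $i$ on the side of $x$ and phase $j$ on the other side. Let $u\ge\frac12$ be the
mass of $G_h(x-\cdot)$ on the first side. For $l\neq i$, the triangle inequality gives
$$
  \phi_l(x)-\phi_i(x)=u\sigma_{li}+(1-u)(\sigma_{lj}-\sigma_{ij})\ge(2u-1)\sigma_{li},
$$
and $2u-1\ge c\min\{1,\dist(x,\ell)/\sqrt h\}$ for a universal $c>0$. A constant
partition corresponds to $u=1$. Changing the partition outside the disk changes each
component of $\phi(x)$ by at most $\sigma_{\max}e^{-\varrho^2/(4h)}$. This proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.poly}]
Let $\delta$ be given by Lemma \ref{lem.cone}, and let $M$ be large. Let
$P\subset(-\frac12,\frac12)^2$ be the regular $3M$-gon with circumradius $\frac14$ whose
corners lie on the interfaces of $\zeta$. We set $\chi^0=\zeta$ in $P$ and assign the
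phase $b_1$ to the complement of $P$. The vertices of this network are the origin and
the $3M$ corners. At each corner, three segments meet at angles of at least $\pi/3$.
There exists $r_0=r_0(M)>0$ such that the disks of radius $2r_0$ around the vertices
are disjoint and meet only the segments issuing from their centers.

For small $h$, let $\widetilde\chi$ be equal to $\zeta'(\cdot/\sqrt h)$ in
$D_{R_2\sqrt h}$ and to $\chi^0$ elsewhere. By scaling and dominated convergence,
\begin{equation}\label{7.tilde}
  \sqrt h\big(E_h[\widetilde\chi]-E_h[\chi^0]\big)=h\big(\mathcal D+o(1)\big)
  \quad\mbox{as }h\to 0.
\end{equation}
Let $\chi^1$ be a successor of $\chi^0$. We estimate the measure of
$Z=\{\chi^1\neq\widetilde\chi\}$ in four regions. The first three of them lie outside
$D_{R_2\sqrt h}$, so that $\widetilde\chi=\chi^0$ there and Lemma \ref{lem.flat} can
be used.

(i) Let $x$ have distance $r\le r_0$ from a corner. The disk of radius $r/4$ around
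$x$ is seen from the corner under an angle smaller than $\pi/3$, so it meets at most
one segment. If $x\in Z$, Lemma \ref{lem.flat} shows that either $r\le C\sqrt h$ or
$x$ has distance at most $C_1\sqrt h\,e^{-r^2/(64h)}$ from one of the three segments.
Integrating along the segments, we see that the set of these points has measure at
most $C_2h$, where $C_2$ does not depend on $M$ and $h$.

(ii) Let $R\sqrt h\le|x|\le r_0$. The same argument applies with disks of radius
$|x|/(4M)$. It shows that this part of $Z$ has measure at most $h$ if
$R=R(M)\ge R_2$ is chosen sufficiently large.

(iii) If $x$ has distance at least $r_0$ from all vertices, then Lemma \ref{lem.flat}
applies with a radius $\varrho=\varrho(M)>0$. This part of $Z$ has measure $o(h)$.

(iv) In $D_{R\sqrt h}$, the field of $\chi^0$, as a function of $x/\sqrt h$, converges
uniformly to the field of $\zeta$, which selects $\zeta'$. As in Lemma
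\ref{lem.sel}(a), this part of $Z$ has measure $o(h)$.

Altogether, $|Z|\le(3C_2M+1+o(1))h$, uniformly with respect to the choice of
$\chi^1$. We have $\|\chi^1-\widetilde\chi\|_{L^1}=2|Z|$ and $\sigma_{\max}<2$. Hence,
\eqref{2.lip}, \eqref{7.tilde}, and Lemma \ref{lem.cone} imply that
$$
  E_h[\chi^1]-E_h[\chi^0]\ge\sqrt h\big(c_1M^2-8(3C_2M+1)-o(1)\big)
  \quad\mbox{as }h\to 0.
$$
We fix $M$ so large that $c_1M^2>8(3C_2M+1)$ and then choose $h_0$ sufficiently
small. This completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
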